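\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}
\newtheorem{EX}[THM]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{Lk}

\title[Finiteness lengths of asymptotically rigid groups]{Finiteness lengths of asymptotically rigid mapping class groups of infinite graphs}
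\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the finiteness properties of the asymptotically rigid mapping class group of every infinite graph, doubled handlebody or orientable surface assembled from finitely many types of pieces. The group is of type $F_{\kappa-1}$ but not of type $FP_\kappa$, where $\kappa$ is the least number of ends at which a nonnegative charge on the pieces can be concentrated. It is of type $F_\infty$ when no finite set of ends suffices. This extends the theorem of Hill--Kwak--Udall--West from finite and Cantor end spaces to arbitrary rigid structures, and settles the case of Cantor graphs that they left open.
\end{abstract}

\maketitle

\section{Introduction}

The mapping class group $\Map(\G)$ of a locally finite graph $\G$, defined by Algom-Kfir and Bestvina \cite{AB}, is an infinite-type counterpart of $\Out(F_n)$. When $\G$ is built by repeating a finite piece, the mapping classes that eventually carry pieces rigidly to pieces form a countable subgroup, the \textbf{asymptotically rigid} mapping class group. Hill, Kwak, Udall and West \cite{HKUW} studied these subgroups for two kinds of graph. If $\G$ has $r<\infty$ ends, all accumulated by loops, their group is of type $F_{r-1}$ but not of type $FP_r$. If $\G$ has a Cantor set of ends, their group $B_{d,r}(g,h)$ is of type $F_\infty$ provided that the core has rank $g=0$ and the pieces have rank $h=1$. They left the other values of $(g,h)$ open.

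The same two kinds of behavior occur in other settings. The first is that of the classical \cite{Bro}, braided \cite{GLU}, surface \cite{ABKL,ADL} and handlebody \cite{DZ} Houghton groups. The second is that of the Higman--Thompson groups \cite{Bro} and of the asymptotic mapping class groups of Cantor manifolds \cite{ABFPW}. In these results a single piece is repeated, and the end space is finite or a Cantor set.

This paper treats any finite collection of pieces. A \emph{rigid structure} $\RR$ consists of a finite core graph and finitely many finite graphs $Y_t$, indexed by \emph{types} $t$. Each $Y_t$ has one input and some outputs, and the outputs of the core and of the $Y_t$ are labeled by types. Attaching a copy of $Y_t$ to every output of type $t$, recursively, produces a graph $\G$ and a doubled handlebody $M_\G$. We write $B(\RR)$ and $\BB(\RR)$ for their asymptotically rigid mapping class groups (see Section~\ref{sec:rigid}). The end space may now be countably infinite, or may mix isolated ends with Cantor sets, and only some of the ends need be accumulated by loops.

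The finiteness properties are governed by one number. Choose a real weight $\alpha$ for loops and a real weight $w_t$ for each type. Give each piece of type $t$ the \emph{charge}
\[
 \alpha\rk(Y_t)+\sum_{o\text{ output of }Y_t}w_{\mathrm{type}(o)}-w_t .
\]
The weighting is \emph{admissible} if no charge is negative. Its \emph{support} is the set of ends of $\G$ at which pieces of positive charge accumulate. Let $\kappa(\RR)$ be the least cardinality of a finite nonempty support of an admissible weighting, and put $\kappa(\RR)=\infty$ if there is no such support.

\begin{THM}\label{thm:main}
Let $\RR$ be any rigid structure and let $\kappa=\kappa(\RR)$. If $\kappa<\infty$, then $B(\RR)$ and $\BB(\RR)$ are of type $F_{\kappa-1}$ but not of type $FP_\kappa$. If $\kappa=\infty$, then both groups are of type $F_\infty$.
\end{THM}

The number $\kappa$ can be read off from the facets of an explicit polyhedral cone (Lemma~\ref{lem:kappa}). For a graph Houghton group it is the number of ends. The open case of \cite{HKUW} follows at once.

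\begin{COR}\label{cor:cantor}
For all $d\ge2$, $r\ge1$ and $g,h\ge0$, the group $B_{d,r}(g,h)$ and its doubled handlebody version are of type $F_\infty$.
\end{COR}

In general $\kappa$ is not the number of maximal ends (Example~\ref{ex:three}). It is not even determined by the graph.

\begin{COR}\label{cor:values}
Let $r\geq1$ and $k\ge1$. Consider the graph with end space $\omega^k\cdot r+1$ and the graph with a Cantor set of ends, all ends being accumulated by loops. Up to proper homotopy equivalence, each carries a rigid structure whose groups are of type $F_{r-1}$ but not of type $FP_r$.
\end{COR}

A rigid structure also defines a surface, in which a piece of rank $h$ becomes a compact subsurface of genus $h$. The answer is the same there.

\begin{THM}\label{thm:surfaces}
The asymptotically rigid mapping class group of the surface defined by $\RR$ is of type $F_{\kappa-1}$ but not of type $FP_\kappa$ if $\kappa=\kappa(\RR)$ is finite, and is of type $F_\infty$ otherwise.
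\end{THM}

Theorem~\ref{thm:main} also applies when $\G$ is a tree. Then $B(\RR)$ is the topological full group of a one-sided edge shift, that is, the group of homeomorphisms of a space of infinite paths that are locally prefix replacements. Matui \cite{Mat} proved type $F_\infty$ for irreducible shifts, and Farley--Hughes \cite{FH1,FH2} gave further sufficient conditions for type $F_\infty$. Theorem~\ref{thm:main} gives the exact finiteness length for all of these shifts, reducible or not.

As in \cite{GLU,ABFPW,ABKL,HKUW}, we apply Brown's criterion to a Stein--Farley cube complex \cite{Ste,Far}, whose links are complete joins over complexes of embedded pieces. With several types, however, the usual height function can have disconnected descending links at arbitrarily large heights, even when the group is of type $F_\infty$. We use a vector-valued height instead, and exhaust a region of heights by convex sets of very small curvature. The resulting links contain both ascending and descending edges. Some edge leads steeply into the convex set, and this forces the link to be highly connected. The use of a sphere of directions, and the role of positive linear relations, are inspired by the work of Bieri--Strebel and Bieri--Renz \cite{BS,BR}. The failure of $FP_\kappa$ is detected by an explicit cocycle, in a spirit close to Zaremsky's work on Houghton groups \cite{Zar}.

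\subsection*{Open questions}
We do not treat handlebodies, nor the planar groups of \cite{GLU}, in which the outputs are cyclically ordered. Is there a similar formula in those settings? It would also be interesting to compute the BNSR-invariants of $B(\RR)$.

\subsection*{Outline of paper}
Section~\ref{sec:rigid} defines the groups and puts rigid structures into a normal form. Section~\ref{sec:SF} constructs the cube complex and describes its links. Section~\ref{sec:piece} proves that piece complexes are highly connected, for pieces of any shape. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, the corollaries in Section~\ref{sec:examples}, and Theorem~\ref{thm:surfaces} in Section~\ref{sec:surfaces}.

\section{Rigid structures and their mapping class groups}\label{sec:rigid}

\subsection{Asymptotically rigid mapping classes}
For a locally finite graph $\G$, the group $\Map(\G)$ consists of the proper homotopy equivalences of $\G$ modulo proper homotopy. Diffeomorphisms will always preserve orientation.

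\begin{DEF}
A \emph{rigid structure} $\RR$ consists of a finite set $T$ of \emph{types}, a finite connected graph $C$ called the \emph{core}, and a finite connected graph $Y_t$ for each $t\in T$. Each of these graphs has a possibly empty set of distinguished valence one vertices, its \emph{outputs}, labeled by types. Each $Y_t$ has one more distinguished valence one vertex, its \emph{input}.
\end{DEF}

Start with $C$, attach a copy of $Y_t$ by its input to each output of type $t$, and repeat indefinitely. The result is a graph $\G$, and the copies are its \emph{pieces}. We assume that $\G$ is infinite and that every type occurs in it. The part of $\G$ beyond an output of type $t$ is a \emph{cone} of type $t$. Any two cones of the same type are canonically isomorphic. A \emph{suited subgraph} $Z$ is a connected union of $C$ and finitely many pieces, and $\partial Z$ is its set of unused outputs.

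A proper homotopy equivalence of $\G$ is \emph{asymptotically rigid} if, for some suited subgraphs $Z$ and $Z'$, it restricts to a homotopy equivalence $(Z,\partial Z)\to(Z',\partial Z')$ and maps each cone outside $Z$ canonically onto a cone of the same type outside $Z'$. These maps define the subgroup $B(\RR)\le\Map(\G)$.

For a finite connected graph $Z$ with distinguished vertices, let $M_Z$ be the connected sum of $S^3$ with $\rk Z$ copies of $S^1\times S^2$, with an open ball removed for each distinguished vertex. We call such a manifold a \emph{compact doubled handlebody} of rank $\rk Z$. Parametrize the boundary spheres and glue copies of the $M_{Y_t}$ to $M_C$ in the pattern above. This gives $M_\G$. The isotopy classes of diffeomorphisms of $M_\G$ that are canonical on the cones outside some suited submanifold form the group $\BB(\RR)$.

The groups of \cite{HKUW} arise from a single type. If the core has rank $g$ and $r$ outputs, and the piece has rank $h$ and $d$ outputs, then $B(\RR)$ is their $B_{d,r}(g,h)$. For $d=1$ it is the graph Houghton group $B(g,h,r)$.

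\subsection{Charges and reduced structures}
Let $S=T\sqcup\{\ell\}$, where $\ell$ stands for loops, and let $(e_s)$ be the standard basis of $\R^S$. If $Z$ is a finite connected graph with typed outputs, let $v(Z)\in\Z^S$ record the number of outputs of each type and, in the coordinate $\ell$, the rank of $Z$. Attaching a piece of type $t$ changes $v$ by
\[
 \delta_t=v(Y_t)-e_t .
\]
A weighting is thus a linear functional $\varphi$ on $\R^S$, and the charge of a piece of type $t$ is $\varphi(\delta_t)$. We call $\RR$ \emph{reduced} if each $Y_t$ has an output of type $t$.

\begin{LEM}\label{lem:reduce}
Every rigid structure can be replaced by a reduced one without changing $\G$, $B(\RR)$, $\BB(\RR)$ or $\kappa(\RR)$.
\end{LEM}

\begin{proof}
Suppose that $Y_u$ has no output of type $u$. Merge each piece of type $u$ with the piece, or the core, to which it is attached. This gives a rigid structure on $\G$ with types $T\setminus\{u\}$. Its cones are the old cones of those types, with the same canonical isomorphisms. The groups are unchanged, because in the definition of asymptotic rigidity we may enlarge $Z$ and $Z'$ by attaching pieces to all their outputs of type $u$.

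An old admissible weighting restricts to a new one, since the charge of a merged piece is the sum of the charges of its parts. The support is the same. Conversely, given a new admissible weighting, we can choose $w_u$ so that $Y_u$ has charge zero. This gives an old admissible weighting with the same support. Now induct on $|T|$.
\end{proof}

From now on $\RR$ is reduced. Then every cone is infinite and every $\delta_t$ has nonnegative coordinates. We fix an output of type $t$ in $Y_t$ and call it \emph{principal}. Following principal outputs from the base of a cone leads to its \emph{principal end}.

\begin{DEF}
A type $t$ is \emph{active} if $\delta_t\ne0$, and \emph{inert} otherwise. A coordinate $s\in S$ is \emph{abundant} if it is positive in some $\delta_u$. An active type that is not abundant is \emph{scarce}. The \emph{multiplicity} $\mu_t$ of an active type is $\infty$ if $t$ is abundant, and is the number of outputs of type $t$ of the core if $t$ is scarce.
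\end{DEF}

A scarce type $t$ occurs as an output of a piece only as the principal output of $Y_t$. So every suited subgraph has exactly $\mu_t\ge1$ outputs of type $t$. An inert cone is a ray up to proper homotopy. If all types are inert, then $\kappa=\infty$ and our groups have finite index in mapping class groups of finite type, which are of type $F_\infty$ by Theorem~\ref{thm:facts}(b) below. We therefore assume that some type is active, and we put $b=\max_t\|\delta_t\|_1$.

\begin{LEM}\label{lem:kappa}
We have
\[
 \kappa=\min_\varphi\sum_{t\,:\,\varphi(\delta_t)>0}\mu_t ,
\]
where $\varphi$ ranges over the linear functionals that are nonnegative on all $\delta_t$ and positive on at least one. Equivalently, $\kappa$ is the minimum of $\sum_{\delta_t\notin F}\mu_t$ over the facets $F$ of the convex cone spanned by the $\delta_t$.
\end{LEM}

\begin{proof}
The pieces of a scarce type $t$ form $\mu_t$ chains converging to $\mu_t$ distinct ends, and different scarce types give different ends. Suppose instead that $t$ is abundant, so that some $Y_u$ has a non-principal output of type $t$. There is an infinite chain of pieces of type $u$ in $\G$, and an infinite chain of pieces of type $t$ branches off from each of them. So the pieces of type $t$ accumulate at infinitely many ends. This proves the formula. The second form holds because every proper face lies in a facet.
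\end{proof}

\subsection{Blocks and spheres}
A \emph{block} is a finite connected graph $Z$ with a nonempty set $\partial Z$ of typed outputs. It is \emph{nondegenerate} if it has positive rank or at least three outputs. We use the same word for a compact doubled handlebody of positive rank or with at least three boundary spheres. The \emph{completion} $\widehat Z$ is obtained by attaching a cone of the appropriate type to each output. An \emph{expansion} of $Z$ is obtained by attaching $Y_t$ to one output of active type $t$. It has the same completion as $Z$.

We collect the classical facts that we need. Isotopies of $M_Z$ are not required to fix the boundary pointwise.

\begin{THM}\label{thm:facts}
Let $Z$ be a block.
\begin{enumerate}
\item[(a)] The mapping class group of $M_Z$ surjects onto the group of homotopy classes of homotopy equivalences of the pair $(Z,\partial Z)$, and that of $M_{\widehat Z}$ surjects onto $\Map(\widehat Z)$. The kernels consist of sphere twists, which fix every isotopy class of spheres. The twist about a finite system of spheres is trivial if and only if every loop meets the system an even number of times \textup{\cite{Lau,HV04,BBP,Uda}}.
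\item[(b)] The two groups attached to $Z$ in \textup{(a)} are of type $F_\infty$ \textup{\cite[Corollary 2.7]{ABFPW}, \cite[Section 5.2]{HKUW}}.
\item[(c)] Homotopic essential embedded spheres in $M_Z$ are isotopic. A sphere system is determined up to isotopy by the isotopy classes of its components. Cutting along it yields compact doubled handlebodies, and its link in the sphere complex is the join of their sphere complexes \textup{\cite{Lau,Hat}}.
\item[(d)] The complex of sphere systems in $M_Z$ with connected complement is $(\rk Z-2)$-connected \textup{\cite[Section 3]{Hat}, \cite[Section 3]{HW}}.
\end{enumerate}
\end{THM}

We treat both groups together and write $G$ for either one. If $G=\BB(\RR)$, let $\Iso(Z,Z')$ be the set of isotopy classes of diffeomorphisms $M_Z\to M_{Z'}$ that preserve the types of the boundary spheres. If $G=B(\RR)$, take these classes modulo sphere twists. By (a), they are then the classes of type-preserving homotopy equivalences $(Z,\partial Z)\to(Z',\partial Z')$. In both cases $\Iso(Z,Z')$ is nonempty exactly when $v(Z)=v(Z')$.

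Each $g\in\Iso(Z,Z')$ extends canonically to corresponding expansions, and to a mapping class $\hat g$ between the completions. For manifolds, the extension is well defined because twists about separating spheres are trivial. A mapping class $\widehat Z\to\widehat{Z'}$ is \emph{asymptotically rigid} if it equals $\hat g$ for some $g$ between iterated expansions of $Z$ and $Z'$. A shift along an inert cone is a trivial mapping class, so for $Z=Z'=C$ this recovers $G$.

\begin{LEM}\label{lem:rigidity}
Let $Z_1$ and $Z_2$ be iterated expansions of a block $Z$, and let $g\in\Iso(Z_1,Z_2)$. If $\hat g$ is the identity mapping class, then $Z_1=Z_2$ and $g=1$.
\end{LEM}

\begin{proof}
Let $U$ be a cone outside $Z_1$, and let $U'$ be the cone outside $Z_2$ onto which $\hat g$ maps it. These two cones have the same ends and the same first homology in $\widehat Z$. In particular they are nested. If the inclusion were proper, the first piece of the larger cone would be active, so it would have a second output or positive rank. The cones would then have different ends or different homology. Hence $U=U'$ for every $U$, so $Z_1=Z_2$ and $g$ fixes every output.

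Choose a geodesic ray from the base of each cone outside $Z_1$. Distance from the base defines a proper retraction of $\widehat Z$ onto the union of $Z_1$ and these rays. Composing a proper homotopy from $\hat g$ to the identity with this retraction shows that $g$ fixes the homotopy class of every path between outputs. So $g$ is trivial in the graph case. In the manifold case $g$ is therefore a sphere twist, which is trivial by the parity criterion in Theorem~\ref{thm:facts}(a).
\end{proof}

\begin{LEM}\label{lem:gluing}
Let $Z$ be obtained from a nondegenerate block $Z_0$ by attaching active pieces $Z_1,\dots,Z_k$ at distinct outputs $p_1,\dots,p_k$. Let $g_i$ be a mapping class of $Z_i$ fixing each distinguished vertex, for $0\le i\le k$. If $g=g_0\cup\dots\cup g_k$ is trivial in $\Iso(Z,Z)$, then every $g_i$ is trivial.
\end{LEM}

\begin{proof}
Consider the graph case first. Under a homotopy rel $\partial Z$ from the identity to $g$, the point $p_i$ traces a loop, whose reduced form we call $u_i$. A path $\gamma$ from $p_i$ to $p_j$ satisfies $g(\gamma)\simeq u_i^{-1}\gamma u_j$. The same holds for paths with endpoints in $\partial Z$, with trivial loops at those endpoints.

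Applying this to a path in $Z_i$ from the principal output to $p_i$ shows that $u_i$ lies in $Z_i$. Next choose a nontrivial reduced path $\gamma$ in $Z_0$ from $p_i$ to a point of $\partial Z_0$, possibly $p_i$ itself. Then $g(\gamma)\simeq u_i^{-1}\gamma u'$, where $u'$ is trivial or is some $u_j$. The right side is reduced and must lie in $Z_0$, so $u_i$ is trivial. Thus every $g_i$ fixes all homotopy classes of paths between distinguished vertices, and is trivial. In the manifold case it follows that the $g_i$ are sphere twists, and the parity criterion finishes the proof.
\end{proof}

\section{Brown's criterion and the Stein--Farley cube complex}\label{sec:SF}

\subsection{Brown's criterion and connectivity tools}
Every space is $n$-connected for $n\le-2$, and $(-1)$-connected means nonempty. We write $|\sigma|$ for the number of vertices of a simplex $\sigma$.

\begin{THM}[Brown \cite{Bro}]\label{thm:brown}
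Let a group act cellularly on a contractible complex with cell stabilizers of type $F_\infty$. Suppose that the complex is an increasing union of invariant cocompact subcomplexes $X_0\subset X_1\subset\cdots$.
\begin{enumerate}
\item[(a)] If $X_0$ is $(m-2)$-connected, then the group is of type $F_{m-1}$.
\item[(b)] If the group is of type $FP_m$, then $\widetilde H_{m-1}(X_0)\to\widetilde H_{m-1}(X_j)$ is zero for all large $j$.
\end{enumerate}
\end{THM}

A surjective simplicial map is a \emph{complete join} if it is injective on each simplex and the preimage of each simplex is the join of the fibers over its vertices.

\begin{PROP}[{\cite[Proposition 3.5]{HW}}]\label{prop:join}
Suppose that a simplicial complex is $n$-connected and that the link of each simplex $\sigma$ is $(n-|\sigma|)$-connected. Then every complete join over it is $n$-connected.
\end{PROP}

The next lemma is a form of the standard bad simplex argument (compare \cite{HV17}).

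\begin{LEM}\label{lem:bad}
Let $W$ be a set of vertices of a simplicial complex $L$, and let $L_k$ consist of the simplices with at most $k$ vertices outside $W$. For a simplex $\sigma$ disjoint from $W$, let $L(\sigma)$ consist of the simplices $\tau\subset W$ with $\sigma\cup\tau\in L$. If $L(\sigma)$ is $(c-|\sigma|)$-connected whenever $|\sigma|>k$, then the pair $(L,L_k)$ is $c$-connected.
\end{LEM}

\begin{proof}
For $j>k$, we obtain $L_j$ from $L_{j-1}$ by attaching the contractible complexes $\sigma*L(\sigma)$ with $|\sigma|=j$. They are attached along the complexes $\partial\sigma*L(\sigma)$, which are $(c-1)$-connected.
\end{proof}

We also need the following relative of the nerve lemma of Mirzaii--van der Kallen \cite{MvdK}.

\begin{LEM}\label{lem:descent}
Let $n\ge0$, let $K$ be a simplicial complex of dimension at most $n$, and let $D$ be an $n$-connected simplicial complex. For each simplex $\tau$ of $D$ let $K_\tau\subset K$ be a subcomplex, with $K_\tau\subset K_{\tau'}$ whenever $\tau'\subset\tau$. Assume that
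\begin{enumerate}
\item $K_\tau$ is $(n-1)$-connected whenever $2\le|\tau|\le n+2$;
\item $D_\sigma=\{\tau:\sigma\in K_\tau\}$ is $(n-1)$-connected for every simplex $\sigma$ of $K$.
\end{enumerate}
If a map defined on $K$ is null-homotopic on $K_w$ for every vertex $w$ of $D$, then it is null-homotopic.
\end{LEM}

\begin{proof}
Let $L\subset K*D$ consist of $K$, $D$ and the simplices $\sigma\cup\tau$ with $\sigma\in K_\tau$. Apply Lemma~\ref{lem:bad} with $W$ the vertex set of $D$, $k=0$ and $c=n$. It shows that $(L,D)$ is $n$-connected, so $L$ is $n$-connected. Apply it again with $W$ the vertex set of $K$, $k=1$ and $c=n+1$. It shows that $L_1=K\cup\bigcup_w w*K_w$ is $n$-connected. Hence $K\to L_1$ is null-homotopic. By hypothesis, the given map extends over $L_1$.
\end{proof}

\subsection{The cube complex}
Consider pairs $(Z,f)$, where $Z$ is a nondegenerate block and $f\colon\widehat Z\to\G$ is an asymptotically rigid mapping class. Identify $(Z,f\hat g)$ with $(Z',f)$ for every $g\in\Iso(Z,Z')$, and write $[Z,f]$ for the equivalence class. These classes are the vertices of $X$. The \emph{height} of $x=[Z,f]$ is the vector $v(x)=v(Z)$.

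Write $[Z,f]\le[Z',f]$ when $Z'$ is an iterated expansion of $Z$. By Lemma~\ref{lem:rigidity}, the vertices above $[Z,f]$ correspond bijectively to the iterated expansions of $Z$, ordered by inclusion. Given a finite set $I$ of active outputs of $Z$, the expansions at the subsets of $I$ span an $|I|$-cube. These cubes form the \emph{Stein--Farley complex} $X$. The group $G$ acts by $g\cdot[Z,f]=[Z,gf]$ and preserves heights.

For $P\subset\R^S$, let $X_P$ be the union of the cubes all of whose vertices have height in $P$.

\begin{PROP}\label{prop:X}
Cube stabilizers are of type $F_\infty$. If $P$ is bounded, then $X_P$ is cocompact. If $X_P$ is nonempty and $P+\delta_t\subset P$ for all $t$, then $X_P$ is contractible. In particular, $X$ is contractible.
\end{PROP}

\begin{proof}
By Lemma~\ref{lem:rigidity}, the stabilizer of $[Z,f]$ is isomorphic to $\Iso(Z,Z)$, which is of type $F_\infty$ by Theorem~\ref{thm:facts}(b). A vertex is the bottom of only finitely many cubes, so a cube stabilizer has finite index in the stabilizer of its bottom vertex. Two vertices of the same height lie in the same orbit, and cocompactness follows.

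Contractibility is proved by Stein's argument \cite{Ste}. Every vertex lies below some $[Z,\mathrm{id}]$ with $Z$ an iterated expansion of $C$. So the vertices of $X_P$ form a directed poset, whose order complex is contractible. For $x<z$, let $z_0$ be the largest vertex below $z$ in a cube with bottom $x$. If $x<y$ and $y_0\neq y$, then $z\ge z_0\le y_0$ contracts the open interval $(x,y)$. The order complex is built from a subdivision of $X_P$ by adding such intervals $[x,y]$ in order of length. Each is attached along the suspension of $(x,y)$, so the homotopy type does not change.
\end{proof}

\subsection{Links}
An \emph{embedded piece} of active type $t$ in $M_Z$ is an isotopy class of pairs $(Y,q)$ with the following properties. The submanifold $Y$ is cut off by one essential sphere. Its rank and the boundary spheres of $M_Z$ that it contains are counted by the vector $e_t+\delta_t$. Finally, $q$ is one of these boundary spheres and has type $t$. We call $q$ the \emph{anchor}. A \emph{marking} is a class of diffeomorphisms $M_{Y_t}\to Y$ that preserve types, send the input to the frontier of $Y$, and send the principal output to $q$. As before, classes are taken up to isotopy, and also modulo twists in the graph case.

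Let $\LL(Z)$ be the complex whose vertices are the boundary spheres of active type and the embedded pieces. A set of vertices spans a simplex if they can be realized disjointly so that the complement of the pieces is nondegenerate. The frontiers of the pieces then form a sphere system.

\begin{LEM}\label{lem:link}
The link $\lk(x)$ of $x=[Z,f]$ in $X$ is a complete join over $\LL(Z)$. The fiber over a boundary sphere is the ascending edge that expands it. The fiber over an embedded piece consists of one descending edge for each marking.
\end{LEM}

\begin{proof}
A cube containing $x$ is given by a nondegenerate block $Z_0$, sets $I_-\subset I$ of active outputs of $Z_0$, and an element $g\in\Iso(Z_1,Z)$, where $Z_1$ is the expansion of $Z_0$ at $I_-$. Its bottom vertex is $[Z_0,f\hat g]$. By Lemma~\ref{lem:rigidity}, two such sets of data define the same cube exactly when they differ by an element of $\Iso(Z_0,Z_0')$. The images under $g$ of the pieces attached at $I_-$ and of the outputs in $I\setminus I_-$ form a simplex of $\LL(Z)$.

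Fix a simplex of $\LL(Z)$ and realize its pieces by disjoint submanifolds $Y^1,\dots,Y^k$. By Theorem~\ref{thm:facts}(c) and isotopy extension, any $g$ giving this simplex can be isotoped to carry the attached pieces onto the $Y^i$. It then splits into a map $g_0$ from $M_{Z_0}$ to the complement of the $Y^i$, and markings $g_1,\dots,g_k$. These are well defined by Lemma~\ref{lem:gluing}, and every such tuple occurs. Changing the data by $\Iso(Z_0,Z_0')$ changes $g_0$ arbitrarily and does not affect the markings. So the cubes over the simplex correspond bijectively to tuples of markings, compatibly with passage to faces.
\end{proof}

\section{The piece complex}\label{sec:piece}

A \emph{frame} $(M,Q,F)$ is a compact doubled handlebody $M$ together with two disjoint sets $Q$ and $F$ of typed boundary spheres, those in $Q$ having active types. There may be further boundary spheres. The \emph{size} of the frame is the minimum, over the abundant coordinates $s$, of the number of spheres of type $s$ in $F$, or of the rank of $M$ when $s=\ell$.

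\begin{DEF}
The vertices of the \emph{piece complex} $\PP(M,Q,F)$ are the embedded pieces whose anchor lies in $Q$ and whose other spheres from $\partial M$ lie in $F$. Its simplices are the collections that can be realized disjointly.
\end{DEF}

Removing an embedded piece lowers the size by at most $b$. We only consider frames of size at least $b|Q|+3$, so that the complement of every simplex is nondegenerate. For pieces of rank one with a single output, a quantitative form of the next result appears in \cite[Section 5]{HKUW}, following \cite{ABKL}.

\begin{THM}\label{thm:piece}
For every $k\ge0$ there is $N_k$ such that $\PP(M,Q,F)$ is $(k-2)$-connected for every frame with $|Q|=k$ and size at least $N_k$.
\end{THM}

\begin{proof}
We induct on $k$. There is nothing to prove for $k=0$. For $k=1$ we need only one embedded piece, and it exists when the size is at least $b+3$.

Let $k\ge2$ and $n=k-2$. Write $\PP=\PP(M,Q,F)$, and fix $q\in Q$, of type $t$. If $M'$ is a component of $M$ cut along a sphere system, and $M'$ contains $Q\setminus\{q\}$, put
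\[
 K(M')=\PP(M',Q\setminus\{q\},F\cap\partial M').
\]
This complex has dimension at most $n$, and it is a subcomplex of $\PP$ by Theorem~\ref{thm:facts}(c). Below, the size will drop only by an amount bounded in terms of $k$ and $b$. Taking $N_k$ large, we may therefore assume that all sizes are as large as required. In particular, every $K(M')$ that we use is $(n-1)$-connected by induction.

The link in $\PP$ of a vertex $(Y,q)$ is $K(\overline{M\setminus Y})$, and no two such vertices are adjacent. By Lemma~\ref{lem:bad}, the pair $(\PP,K(M))$ is $n$-connected. Call $M'$ \emph{bad} if the inclusion $K(M')\to\PP$ is not null-homotopic. It suffices to show that $M$ is not bad. Put $c=n+2+(n+1)b$. We describe two moves that preserve badness.

\smallskip
\emph{Cutting. If $M'$ is bad and has rank at least $c$, then it remains bad when cut along some nonseparating sphere.}

Let $D$ be the complex of sphere systems in $M'$ with connected complement. For a simplex $\tau$ of $D$, let $K_\tau=K(M'_\tau)$, where $M'_\tau$ is $M'$ cut along $\tau$. If $\sigma$ is a simplex of $K(M')$, then $D_\sigma$ is the complex of sphere systems with connected complement in the manifold obtained by removing the pieces of $\sigma$. That manifold has rank at least $c-(n+1)b=n+2$. By Theorem~\ref{thm:facts}(d), both $D$ and $D_\sigma$ are $n$-connected. Lemma~\ref{lem:descent} now shows that $M'_w$ is bad for some vertex $w$.

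\smallskip
\emph{Tethering. Let $M'$ be bad, and let $q'$ be a boundary sphere outside $F\cup(Q\setminus\{q\})$. Let $\TT$ be a set of at least $c$ other boundary spheres, none of them in $Q$. Then there is an arc from $q'$ to a sphere $p\in\TT$ such that $M'$ remains bad when a regular neighborhood of the union of $q'$, $p$ and the arc is removed.}

For each $p\in\TT$, consider the set of homotopy classes of paths from $q'$ to $p$. Let $D$ be the join of these $|\TT|$ nonempty discrete sets. It is $(|\TT|-2)$-connected. Represent a simplex $\tau$ by disjoint embedded arcs, and let $N(\tau)$ be a regular neighborhood of the union of $q'$, the arcs, and the spheres that they reach. This is a $3$-sphere with holes. The homotopy class of its frontier depends only on $\tau$, so its isotopy class does too, by Theorem~\ref{thm:facts}(c).

Let $K_\tau=K(\overline{M'\setminus N(\tau)})$. A simplex $\sigma$ of $K(M')$ lies in $K_\tau$ exactly when each path of $\tau$ can be homotoped into the complement of the pieces of $\sigma$. That complement is connected and $\pi_1$-injective, and it contains $q'$ and at least $c-(n+1)b=n+2$ spheres of $\TT$. So $D_\sigma$ is a join of at least $n+2$ nonempty sets, and is $n$-connected. Again Lemma~\ref{lem:descent} gives the claim.

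\smallskip
Suppose now that $M$ is bad, and let $h=\rk Y_t\le b$. In the tethering moves below, $q'$ is initially $q$, and afterwards it is the frontier of the neighborhood just removed.

If $h>0$, then $\ell$ is abundant, and we begin by cutting $c+b$ times. This creates $c+b$ pairs of boundary spheres. We then tether $c+b+h$ of these new spheres one at a time, taking $\TT$ to be the set of those that remain. At least $c$ remain before each move. At the end, both members of at least $h$ pairs have been tethered.

Next, whatever the value of $h$, we make one tethering move for each non-principal output of $Y_t$. Here $\TT$ is the set of remaining spheres of $F$ that have the type of that output. This type is abundant, so $\TT$ is large.

We arrive at a bad manifold $M''$. The union of the removed neighborhoods is a $3$-sphere with holes. Inside it, choose a sphere that cuts off exactly $q$, $h$ complete pairs, and the tethered spheres of $F$. Regluing the $h$ pairs turns the region cut off into an embedded piece $(Y,q)$ of $M$ that is disjoint from $M''$. Thus $K(M'')$ lies in the link of a vertex of $\PP$, and its inclusion is null-homotopic. This contradicts the badness of $M''$.
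\end{proof}

\begin{COR}\label{cor:piece}
For every $k$ there is $N'_k$ such that, for every frame with $|Q|\le k$ and size at least $N'_k$, every complete join over $\PP(M,Q,F)$ is $(|Q|-2)$-connected.
\end{COR}

\begin{proof}
The link of a simplex $\sigma$ is the piece complex of a frame with $|Q|-|\sigma|$ anchors, whose size is smaller by at most $kb$. Apply Theorem~\ref{thm:piece} and Proposition~\ref{prop:join}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix an integer $m$ with $1\le m\le\kappa$. Let $V\subset\R^S$ be the span of the $\delta_t$, with the Euclidean inner product.

\subsection{A Morse function}

\begin{LEM}\label{lem:dichotomy}
There is $\varepsilon>0$ such that every unit vector $\nu\in V$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $\langle\nu,\delta_t\rangle\le-\varepsilon$ for some $t$.
\item[(ii)] The types $t$ with $\langle\nu,\delta_t\rangle\ge\varepsilon$ have total multiplicity at least $\kappa$.
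\end{enumerate}
\end{LEM}

\begin{proof}
For a given $\nu$, the numbers $\langle\nu,\delta_t\rangle$ are not all zero. Either one of them is negative, or Lemma~\ref{lem:kappa} applies to $\langle\nu,\cdot\rangle$. So (i) or (ii) holds at $\nu$ for some positive constant, and it holds near $\nu$ with half that constant. Compactness of the unit sphere gives a uniform $\varepsilon$.
\end{proof}

Choose constants
\[
 \Lambda=m\max_t|\delta_t|,\qquad \rho>\Lambda^2/(2\varepsilon),\qquad N=N'_{m(b+1)}+2m(b+1)+3 .
\]
Every active type appears on the boundary of some iterated expansion of $C$, and it persists under further expansion. So there is a vertex whose height $v_0$ has all abundant coordinates at least $N+\rho$. Let $\Delta$ be the convex hull of $0$ and the $\delta_t$, and let $\mathbb D$ be the closed unit ball of $V$. For $\lambda\ge0$ put
\[
 P_\lambda=v_0+\lambda\Delta+\rho\,\mathbb D,\qquad P=\bigcup_{\lambda\ge0}P_\lambda .
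\]
The $P_\lambda$ are compact, convex and increasing. Every point of $P$ has all abundant coordinates at least $N$. Also $P+\delta_t\subset P$ for all $t$, so $X_P$ is contractible by Proposition~\ref{prop:X}.

For $v\in P$, let $\lambda(v)$ be the least $\lambda$ with $v\in P_\lambda$. This function is convex, because $(1-\theta)P_\lambda+\theta P_{\lambda'}=P_{(1-\theta)\lambda+\theta\lambda'}$ for $0\le\theta\le1$. Order the heights of the vertices of $X_P$ by the value of $\lambda$, and break ties lexicographically. Each height has finitely many predecessors.

Let $X_{<v}$ and $X_{\le v}$ be the subcomplexes of $X_P$ spanned by the vertices of height before $v$, and up to and including $v$, respectively. Put $X_0=X_{P_0}$. All these subcomplexes are $G$-invariant and cocompact. The \emph{lower link} $\lk^<(x)$ of a vertex $x$ of height $v$ is its link in $X_{\le v}$.

\begin{LEM}\label{lem:morse}
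No cube of $X_{\le v}$ has two vertices of height $v$. Consequently $X_{\le v}$ is obtained from $X_{<v}$ by coning off the lower links of the vertices of height $v$.
\end{LEM}

\begin{proof}
Two distinct vertices of a cube differ in some direction, say of type $t$. If both have height $v$, then their neighbors in that direction have heights $v+\delta_t$ and $v-\delta_t$. Both of these precede $v$, so convexity gives $\lambda(v\pm\delta_t)=\lambda(v)$. But one of them is lexicographically larger than $v$, a contradiction.
\end{proof}

\subsection{Connectivity of lower links}
Let $x=[Z,f]$ be a vertex of $X_P$ of height $v$, with $\lambda=\lambda(v)>0$. By minimality of $\lambda$, the distance from $v$ to $v_0+\lambda\Delta$ is exactly $\rho$. Let $y$ be the nearest point of that set, and put $\nu=(v-y)/\rho$.

A vertex $w$ of $\lk(x)$ has a \emph{displacement} $z(w)$, equal to $\delta_t$ for an ascending edge of type $t$ and to $-\delta_t$ for a descending one. Call $w$ \emph{steep} if $\langle\nu,z(w)\rangle\le-\varepsilon$. For a simplex $\sigma$, let $z(\sigma)$ be the sum of the displacements of its vertices. The vertices of the corresponding cube have heights $v+z(\sigma')$, for $\sigma'\subset\sigma$.

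\begin{LEM}\label{lem:steep}
Every simplex $\sigma$ of $\lk^<(x)$ satisfies $\langle\nu,z(\sigma)\rangle\le0$. Suppose that $\sigma$ is empty or lies in $\lk^<(x)$, that $\tau$ consists of steep vertices, and that $\sigma\cup\tau$ is a simplex of $\lk(x)$ with at most $m$ vertices. Then $\sigma\cup\tau$ lies in $\lk^<(x)$.
\end{LEM}

\begin{proof}
The hyperplane through $v$ normal to $\nu$ supports $P_\lambda$, which proves the first claim. For the second, we may assume that $\sigma$ and $\tau$ are disjoint. Let $z=z(\sigma')+z(\tau')$ with $\sigma'\subset\sigma$ and $\emptyset\ne\tau'\subset\tau$. Then $|z|\le\Lambda$ and $\langle\nu,z\rangle\le-\varepsilon$, so
\[
 |v+z-y|^2=\rho^2+2\rho\langle\nu,z\rangle+|z|^2\le\rho^2-2\rho\varepsilon+\Lambda^2<\rho^2 .
\]
Since $\lambda>0$, it follows that $v+z\in P$ and $\lambda(v+z)<\lambda$. The remaining vertices of the cube belong to the cube of $\sigma$.
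\end{proof}

\begin{PROP}\label{prop:lower}
The lower link $\lk^<(x)$ is $(m-2)$-connected.
\end{PROP}

\begin{proof}
Write $L=\lk^<(x)$. We will choose a set $W$ of steep vertices. By Lemma~\ref{lem:bad} with $k=0$, it suffices to show that $L(\sigma)$ is $(m-2-|\sigma|)$-connected for each simplex $\sigma$ of $L$ disjoint from $W$, including the empty one. We may assume $|\sigma|\le m-1$.

Only the simplices of $L(\sigma)$ with at most $m-|\sigma|$ vertices matter. By Lemmas~\ref{lem:link} and~\ref{lem:steep}, these are all the subsets of $W$ of that size whose members are disjoint from one another and from $\sigma$ in $M_Z$. The nondegeneracy condition holds automatically, by the choice of $N$. Note that each vertex of $\sigma$ involves at most $b+1$ boundary spheres. There are three cases, according to Lemma~\ref{lem:dichotomy}.

\emph{Case 1: $\langle\nu,\delta_t\rangle\le-\varepsilon$ for some $t$.} Let $W$ be the set of ascending edges of type $t$. In the relevant dimensions, $L(\sigma)$ is the full simplex on the boundary spheres of type $t$ that $\sigma$ does not involve. So we need only find one such sphere. If $t$ is abundant, one exists because $N>m(b+1)$. If $t$ is scarce, such a sphere can be involved in $\sigma$ only through an embedded piece of type $t$. But the displacement of that piece has positive product with $\nu$, so it does not occur in $L$, by Lemma~\ref{lem:steep}.

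\emph{Case 2: $\langle\nu,\delta_t\rangle\ge\varepsilon$ for some abundant $t$.} Let $Q$ be a set of $m(b+1)$ boundary spheres of type $t$.

\emph{Case 3: the scarce types with $\langle\nu,\delta_t\rangle\ge\varepsilon$ have total multiplicity at least $\kappa$.} Let $Q$ be a set of $m$ boundary spheres of these types. Each vertex of $\sigma$ involves at most one of them.

In Cases 2 and 3, let $W$ consist of the marked pieces that are anchored in $Q$ and contain no other sphere of $Q$. These vertices are steep. Let $M_\sigma$ be the complement in $M_Z$ of the pieces of $\sigma$. Among the boundary spheres of $M_Z$ not involved in $\sigma$, let $Q_\sigma$ be those in $Q$ and let $F_\sigma$ be the others. In both cases $|Q_\sigma|\ge m-|\sigma|$. The frame $(M_\sigma,Q_\sigma,F_\sigma)$ has size at least $N-2m(b+1)$. In the relevant dimensions, $L(\sigma)$ agrees with a complete join over its piece complex. Hence $L(\sigma)$ is $(m-2-|\sigma|)$-connected by Corollary~\ref{cor:piece}.
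\end{proof}

By Lemma~\ref{lem:morse} and Proposition~\ref{prop:lower}, we conclude that
\begin{equation}\label{eq:pairs}
 \text{the pairs $(X_P,X_0)$ and $(X_{<v},X_0)$, for $\lambda(v)>0$, are $(m-1)$-connected.}
\end{equation}

\subsection{A nontrivial cycle}

\begin{PROP}\label{prop:cycle}
Suppose that $m=\kappa<\infty$. Then $\widetilde H_{\kappa-1}(X_{<v})\ne0$ for infinitely many heights $v$.
\end{PROP}

\begin{proof}
Let $\varphi$ attain the minimum in Lemma~\ref{lem:kappa}, and let $T_\varphi$ be the set of types of positive charge. These types are scarce and have total multiplicity $\kappa$. The function $\varphi$ is unbounded on the heights of $X_P$. Given $a\ge\max_{P_0}\varphi$, let $v$ be the first height with $\varphi(v)>a$. Infinitely many heights arise in this way as $a$ grows. Each satisfies $\lambda(v)>0$, and
\begin{equation}\label{eq:below}
 \varphi(v')<\varphi(v)\quad\text{for every height $v'$ preceding $v$.}
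\end{equation}
Fix a vertex $x=[Z,f]$ of height $v$.

\emph{The steep edges at $x$.} An ascending edge does not decrease $\varphi$. By \eqref{eq:below} and Lemma~\ref{lem:steep}, no ascending edge at $x$ is steep. Every active type occurs in $\partial Z$, so alternative (ii) of Lemma~\ref{lem:dichotomy} must hold. Every active type also occurs as an embedded piece in $M_Z$, and by \eqref{eq:below} a steep descending edge has type in $T_\varphi$. Since $T_\varphi$ has total multiplicity exactly $\kappa$, all descending edges with type in $T_\varphi$ are steep.

\emph{Labels and traces.} Let $J$ be the support of $\varphi$, a set of $\kappa$ ends, and fix an order on it. For any vertex $[Z',f']$, sending an output to the image under $f'$ of the principal end of its cone is a bijection from the outputs with type in $T_\varphi$ to $J$. Indeed, this holds for iterated expansions of the core, and it is unaffected by expansion. We \emph{label} the edge that expands such an output by the corresponding element of $J$. A cube has at most one direction with each label, and $\varphi$ is constant along unlabeled edges.

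The \emph{trace} of the edge that expands $[Z',f']$ at an output with cone $U$ is the pair
\[
 \bigl(f'(\mathrm{Ends}(U)),\ f'_*H_1(U)\bigr).
\]
Parallel edges of a cube have the same label and the same trace.

\emph{The cycle.} For $j\in J$, let $q_j$ be the corresponding boundary sphere of $M_Z$, and let $t_j$ be its type. By the choice of $N$, there are disjoint submanifolds $E_j\supset q_j$ of $M_Z$, each diffeomorphic to two copies of $M_{Y_{t_j}}$ joined at a principal output. Let $Y_j^0$ be the copy that contains $q_j$. Choose a diffeomorphism of $E_j$ that preserves $q_j$ and the frontier, and that exchanges the non-principal outputs and the first homology groups of the two copies. Let $Y_j^1$ be the image of $Y_j^0$. Mark both pieces arbitrarily. Since $\delta_{t_j}\ne0$, the two resulting descending edges at $x$ have different traces.

For each $\eta\in\{0,1\}^J$, the pieces $Y_j^{\eta_j}$ are disjoint, so they determine a $\kappa$-cube $c_\eta$ with top vertex $x$. Orient it using the upward directions and the order on $J$. By Lemma~\ref{lem:steep}, it lies in $X_{\le v}$. Put
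\[
 c=\sum_\eta(-1)^{\sum_j\eta_j}\,c_\eta .
\]
In $\partial c$ the faces containing $x$ cancel in pairs. So $\partial c$ is a reduced $(\kappa-1)$-cycle of $X_{<v}$.

\emph{The cocycle.} Define a $\kappa$-cochain $\omega$ on $X$ as follows. It takes the value $1$ on a cube, oriented as above, if
\begin{itemize}
\item the directions of the cube are labeled by the elements of $J$;
\item for each $j$, the edges labeled $j$ have the same trace as the edge of $Y_j^0$;
\item the height of the top vertex has $\varphi$-value $\varphi(v)$.
\end{itemize}
It vanishes on all other cubes.

Suppose that a $(\kappa+1)$-cube has a face on which $\omega$ is nonzero. Its remaining direction is unlabeled, so the opposite face also satisfies the three conditions. Each of the other faces misses a label. Hence $\omega$ is a cocycle. Moreover $\omega(c)=1$, and $\omega$ vanishes on $X_{<v}$ by \eqref{eq:below}.

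If $\partial c=\partial c'$ for a chain $c'$ of $X_{<v}$, then $c-c'$ would be a cycle of $X$ with $\omega(c-c')=1$. This is impossible because $X$ is contractible. So $\partial c$ is nonzero in $\widetilde H_{\kappa-1}(X_{<v})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce} we may assume that $\RR$ is reduced. Let $m\le\kappa$ be a positive integer. By Proposition~\ref{prop:X}, Theorem~\ref{thm:brown} applies to the filtration of $X_P$ by $X_0$ and the complexes $X_{<v}$ with $\lambda(v)>0$.

Since $X_P$ is contractible, \eqref{eq:pairs} shows that $X_0$ is $(m-2)$-connected. So $G$ is of type $F_{m-1}$. This gives type $F_{\kappa-1}$ if $\kappa$ is finite, and type $F_\infty$ otherwise.

Now let $m=\kappa<\infty$. By \eqref{eq:pairs}, each map $\widetilde H_{\kappa-1}(X_0)\to\widetilde H_{\kappa-1}(X_{<v})$ is surjective. By Proposition~\ref{prop:cycle}, infinitely many of these maps are nonzero. So $G$ is not of type $FP_\kappa$.
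\end{proof}

\section{Cantor graphs and other examples}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:cantor}]
More generally, suppose that $\G$ has infinitely many ends and that every cone contains pieces of every type. If some charge is positive, then every end lies in the support. So $\kappa=\infty$. This applies to a single type with $d\ge2$ outputs, whatever the ranks of the core and the piece.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
For the first graph, take types $t_0,\dots,t_k$. Let $Y_{t_0}$ have rank one and a single output, of type $t_0$. For $i\ge1$, let $Y_{t_i}$ have rank zero and two outputs, of types $t_i$ and $t_{i-1}$. Give the core $r$ outputs of type $t_k$. The end space is $\omega^k\cdot r+1$.

For the second graph, take types $t$ and $u$. Let $Y_u$ have rank one and two outputs of type $u$. Let $Y_t$ have rank zero and two outputs, of types $t$ and $u$. Give the core $r$ outputs of type $t$. The end space has no isolated points, so it is a Cantor set.

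In both cases all ends are accumulated by loops, so we have the required graphs by the classification in \cite{ADMQ}. In both cases there is exactly one scarce type, and it has multiplicity $r$. The vectors $\delta$ of the various types are linearly independent, so some functional is positive on the scarce one and zero on the others. Hence $\kappa=r$ by Lemma~\ref{lem:kappa}.
\end{proof}

\begin{EX}\label{ex:three}
Take an inert type $p$ and three scarce types with vectors $e_\ell$, $e_p$ and $e_\ell+e_p$, and with multiplicities $r_1$, $r_2$ and $r_3$. The graph has $r_1+r_2+r_3$ maximal ends. They are accumulated by loops, by isolated ends, and by both, respectively. The cone spanned by the three vectors is a quadrant, so
\[
 \kappa=r_3+\min(r_1,r_2).
\]
\end{EX}

\begin{EX}
Take a scarce type of multiplicity $r$ with vector $e_\ell$, and a type $t$ with $\delta_t=e_t+e_\ell$. The graph has $r$ isolated ends and a Cantor set of ends, all accumulated by loops. The functional with $\varphi(e_\ell)=1$ and $\varphi(e_t)=-1$ shows that $\kappa=r$.

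Now build the Cantor part from two types instead, with $\delta_t=e_t+e_u+e_\ell$ and $\delta_u=e_t+e_u+2e_\ell$. A functional that vanishes on both of these vanishes on $e_\ell$. So $\kappa=\infty$, although the $r$ isolated ends still form a finite orbit.
\end{EX}

\begin{RMK}
The definition of $B(\RR)$ makes sense for an infinite set of types. If infinitely many types have positive rank, however, the group is not finitely generated. Given finitely many elements, choose a type $u$ of positive rank that does not occur in the suited subgraphs used to define them. These elements permute the subgroups $H_1(Y)\le H_1(\G)$, where $Y$ runs over the pieces of type $u$. A compactly supported Nielsen map that slides a loop of such a piece over a loop of a piece of another type does not.
\end{RMK}

\section{Surfaces}\label{sec:surfaces}

For a finite connected graph $Z$ with distinguished vertices, let $\Sigma_Z$ be the compact oriented surface of genus $\rk Z$ with one parametrized boundary circle for each distinguished vertex. A rigid structure assembles $\Sigma_C$ and copies of the $\Sigma_{Y_t}$ into a surface $\Sigma$. Its asymptotically rigid mapping class group consists of the isotopy classes of orientation-preserving homeomorphisms that are canonical on the cones outside some suited subsurface.

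\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Lemmas~\ref{lem:reduce} and~\ref{lem:kappa} are unchanged. In Sections~\ref{sec:rigid}--\ref{sec:proof}, replace $M_Z$ by $\Sigma_Z$, rank by genus, and spheres by circles. The statements about sphere systems in Theorem~\ref{thm:facts}(c) hold for systems of curves \cite[Chapter 1]{FM}. Apart from these, the topology of the $3$-manifolds was used in four places, which we treat in turn.

\emph{Stabilizers.} Let $\Iso(Z,Z')$ consist of the type-preserving homeomorphisms that respect the parametrizations of the active boundary circles, up to isotopies that are stationary on those circles. Inert circles play the role of punctures. The groups $\Iso(Z,Z)$ are of type $F_\infty$ \cite{Har86}. The first paragraph of the proof of Lemma~\ref{lem:rigidity} is unchanged, with $H_1(U)$ meaning the image of the first homology of $U$ in that of the whole surface. An active cone is neither a disk, a punctured disk nor an annulus. So for nondegenerate blocks, the rest of that lemma is the injectivity of the inclusion homomorphism of a subsurface (see \cite[Theorem 3.18]{FM}).

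\emph{Links.} The kernel of the gluing homomorphism in Lemma~\ref{lem:gluing} is now generated by the differences of the Dehn twists on the two sides of each gluing circle. We therefore take markings modulo the twist about the input circle. Such a twist can be absorbed into $g_0$ in the proof of Lemma~\ref{lem:link}. Cubes over a simplex again correspond to tuples of markings, and the link is a complete join.

\emph{Cutting.} The complex of curve systems with connected complement in a surface of genus $g$ is $(g-2)$-connected \cite{Har85}. This replaces Theorem~\ref{thm:facts}(d).

\emph{Tethering.} Regard the circles in $\TT$ as marked points. Let $D$ be the complex of systems of arcs from a base point on $q'$ to distinct members of $\TT$, disjoint except at the base point. It is $(|\TT|-2)$-connected by \cite[Proposition 7.2]{HW}. The neighborhood $N(\tau)$ is planar. The subcomplex $D_\sigma$ is the complex of the same kind in the complement of the pieces of $\sigma$, so it is $n$-connected as before. At the end of the proof of Theorem~\ref{thm:piece}, regluing $h$ pairs of boundary circles of a planar region gives a piece of genus $h$.

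Thus Proposition~\ref{prop:X}, Lemma~\ref{lem:link} and Corollary~\ref{cor:piece} hold for surfaces. Section~\ref{sec:proof} uses only these statements and the traces of edges. Traces are defined as before, using the ends of a cone and the image of its first homology. The theorem follows.
\end{proof}

\end{document}
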